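# Superposition for Lambda-Free Higher-Order Logic Modulo Arbitrary Theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We present a superposition calculus for clausal λ-free higher-order logic combined with an arbitrary first-order background theory $T$, such as Presburger arithmetic or the theory of real closed fields. The calculus is sound and refutationally complete with respect to the models of $T$, for all clause sets. In particular, it does not need *sufficient completeness*, the restriction on which hierarchic superposition has relied since 1994. To our knowledge, this is new even for first-order logic. No theory axioms are added, and the background solver sees only formulas over its own signature. For linear and nonlinear real arithmetic, we refine the calculus to a finitely branching one.

## 1. Introduction

Goals from proof assistants mix equality, functions as values, and interpreted operations such as arithmetic. Superposition [BG94a] deals with equality. Bentkamp, Blanchette, Cruanes, and Waldmann [BBCW21] added functions as values *gracefully*, that is, without changing the calculus on first-order input. One of their motives was that encodings of higher-order terms combine badly with interpreted symbols. Yet neither their calculi nor the successors for full higher-order logic [BBTV23, BBHW25] build in a theory such as arithmetic.

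The obstacle is already present in first-order logic. Consider a free function $\mathsf f$ on the integers and the contradictory clauses

$$x<y\to \mathsf f\,x<\mathsf f\,y \qquad\qquad \mathsf f\,1024<\mathsf f\,0+1024$$

A prover can be given axioms for arithmetic, but these react with each other, and both Presburger arithmetic and real closed fields need infinitely many. Hierarchic superposition [BGW94, BW19] calls a decision procedure instead. Its completeness theorem, however, assumes that the input is sufficiently complete: the clauses must equate every ground integer term with a term built from arithmetic symbols. A function specified only by inequalities, like $\mathsf f$, violates this assumption. Complete calculi without the assumption are known for particular theories, notably dense orders [BG94b] and ordered divisible abelian groups [Wal01].

We remove the assumption for all theories at once. Our clauses may contain a background formula whose parameters are terms with free symbols (Section 2). The calculus (Section 3) eliminates a maximal parameter by quantifying it existentially. It abstracts a nested term only when constraints can confine that term to finitely many values. Term orders, literal selection, and redundancy elimination remain available, including the nonmonotonic orders of [BBCW21]. On first-order clauses without background sorts, the calculus is standard superposition.

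The main result is that the calculus refutes every clause set that has no model satisfying $T$ (Section 4). The proof for hierarchic superposition fixes a background model in advance and must then map every term into it. We construct the background model together with the rewrite system, one term at a time, so that an irreducible term can become a new element.

For o-minimal theories, which include real closed fields, it suffices to combine two constraints at a time (Section 5.1). Completeness refers to all models of $T$. No effective calculus is complete for the standard integers alone, but we recover completeness for intended models under the hypotheses of hierarchic superposition (Section 5.2).

## 2. Logic

### 2.1. Syntax

Sorts are divided into *background* and *foreground* sorts. Types are built from sorts using $\to$. We fix a first-order signature $\Sigma_B$ over the background sorts and a satisfiable set $T$ of $\Sigma_B$-sentences. A *formula* is a first-order $\Sigma_B$-formula, possibly with equality and quantifiers.

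We also fix a set $\Sigma$ of typed *free symbols*. A *term* is a well-typed expression $h\,t_1\dots t_n$, where $n\ge0$, the head $h$ is a variable or a free symbol, and the $t_i$ are terms. It is a *background term* if its type is a background sort, and a *foreground term* otherwise. As in [BBCW21], its *green subterms* are the term itself and the green subterms of the $t_i$. We write $C\langle u\rangle$ to single out a green occurrence of $u$. Unifiable terms have an idempotent most general unifier (mgu).

A *literal* is an equation $s\approx t$ or a disequation $s\not\approx t$ between foreground terms. A *constraint* $\varphi(t_1,\dots,t_k)$ consists of a formula $\varphi(z_1,\dots,z_k)$, taken up to equivalence in $T$, and a list of background terms, its *parameters*. Equations between background terms are constraints. The disjunction of two constraints is a constraint whose parameter list is the concatenation of theirs.

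A *clause* is the disjunction of finitely many literals and one constraint, which is omitted if it is false and has no parameters. The *items* of a clause are its literals and its parameters, counted with multiplicity. Its *terms* are the sides of its literals and its parameters. A clause without terms is a sentence, and $\bot$ denotes the false sentence.

Suppose that a background variable is not a proper subterm of any term of a clause. Then it can occur only as a parameter. We *close* the clause by binding each such variable universally inside the formula and deleting it from the parameter list. All clauses, including the conclusions of inferences, are tacitly closed. This ensures:

> **(S)** A parameter that is a variable is a proper green subterm of another term of the clause.

Interpreted operations below free symbols are abstracted in advance. For example, $\mathsf p\,(x+1)\approx\mathsf{tt}$ becomes $\mathsf p\,y\approx\mathsf{tt}\lor y\ne x+1$.

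### 2.2. Semantics

An *interpretation* provides a nonempty domain $U_\tau$ for each type, application maps $U_{\tau\to\upsilon}\times U_\tau\to U_\upsilon$, a value for each free symbol, and a $\Sigma_B$-structure on the background domains that satisfies $T$. It is a *model* of a clause if the clause is true under all valuations. Closing and abstraction do not change the models of a clause.

This semantics is intensional. For extensional models, one adds the extensionality axiom of [BBCW21] at each function type. Our results cover this case because clause sets may be infinite.

## 3. The Calculus

### 3.1. The Inference Rules

Ground terms are formed over an enlarged signature. It contains a spare constant of each type and a *witness symbol* $\mathsf w_\psi$ for each formula $\psi(z,\bar y)$. A *witness term* $\mathsf w_\psi(\bar s)$ has the sort of $z$. It is not an application and cannot be partially applied, but the terms $\bar s$ count as green subterms. The additional symbols occur only in ground instances.

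The calculus is parameterized by a well-founded total order $\succ$ on ground terms. We require that a term be greater than its proper green subterms and that replacing a green subterm by a smaller one yield a smaller term. The λ-free LPO and KBO [BWW17, BBWW17] qualify.

The *weight* of a ground item is the multiset $\{s,t\}$ for $s\approx t$, $\{s,s,t,t\}$ for $s\not\approx t$, and $\{t\}$ for a parameter $t$. Items are compared by the multiset order on their weights. For nonground terms and items, $\succ$ and $\succeq$ mean that the relation holds under all grounding substitutions.

A selection function chooses some negative literals in each clause. An item of $C$ is (*strictly*) *eligible* for $\sigma$ if it is selected, or if nothing is selected and it is (strictly) maximal in $C\sigma$. A green position is *eligible* if it lies in an eligible parameter, or in a side $s$ of an eligible literal whose other side $s'$ satisfies $s\sigma\not\preceq s'\sigma$. If that literal is positive, it must be strictly eligible.

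Premises are renamed apart and may be copies of the same clause. The first four rules are essentially those of [BBCW21], with a simpler variable condition.

$$\frac{D'\lor l\approx r\qquad C\langle u\rangle}{(D'\lor C\langle r\rangle)\sigma}\ \text{Sup}$$

Here $\sigma=\mathrm{mgu}(l,u)$, $l\sigma\not\preceq r\sigma$, the literal $l\approx r$ is strictly eligible, and the position of $u$ is eligible. If $u$ is a variable, it must also occur applied in $C$.

$$\frac{C'\lor s\not\approx s'}{C'\sigma}\ \text{ERes}\qquad
\frac{C'\lor s'\approx t'\lor s\approx t}{(C'\lor t\not\approx t'\lor s\approx t')\sigma}\ \text{EFact}\qquad
\frac{C'\lor s\approx s'}{C'\lor s\,x\approx s'\,x}\ \text{ArgCong}$$

In ERes and EFact, $\sigma=\mathrm{mgu}(s,s')$ and the last literal is eligible. EFact also requires $s\sigma\not\preceq t\sigma$. In ArgCong, $s\approx s'$ is strictly eligible and $x$ is fresh. If $s\,x$ is a background term, the new equation joins the constraint.

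The theory rules rely on the following notion.

**Definition 3.1.** Let $C_i=D_i\lor\varphi_i(\bar u_i,\bar s_i)$ for $1\le i\le n$, up to the order of the parameters. These clauses *meet* in the *pivot* $u$ via $\sigma$ if

1. each $\bar u_i$ is a nonempty list of nonvariable terms, all of which $\sigma$ maps to $u$;
2. no literal is selected in any $C_i$;
3. $s\sigma\not\succeq u$ for every term $s$ in $\bar s_i$ and every side $s$ of a literal in $D_i$.

We then write $\varphi_i[z]$ for $\varphi_i(z,\dots,z,\bar y_i)$, where the tuples $\bar y_i$ are disjoint.

The *projection* rule eliminates the pivot:

$$\frac{D_1\lor\varphi_1(\bar u_1,\bar s_1)\quad\cdots\quad D_n\lor\varphi_n(\bar u_n,\bar s_n)}
{\bigl(D_1\lor\dots\lor D_n\lor(\exists z.\ \varphi_1[z]\land\dots\land\varphi_n[z])(\bar s_1,\dots,\bar s_n)\bigr)\sigma}\ \text{Proj}$$

Its conditions are:

1. $n\ge1$, and the premises meet via the mgu $\sigma$ of all terms in $\bar u_1,\dots,\bar u_n$;
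2. in some model of $T$ and for some values of the $\bar y_i$, the formulas $\varphi_i[z]$ have no common solution, but any $n-1$ of them have one.

The *abstraction* rule turns a nested term into a parameter:

$$\frac{C_1\quad\cdots\quad C_n\qquad C\langle v\rangle}{C\langle y\rangle\lor y\ne v}\ \text{Abs}$$

Its conditions are:

1. $v$ is a nonvariable background term, the displayed occurrence is a proper subterm of a term of $C$, and $y$ is fresh;
2. $n\ge0$, and $C_1,\dots,C_n$ meet via the mgu $\sigma$ of $v$ and all terms in $\bar u_1,\dots,\bar u_n$;
3. the position of $v$ is eligible for $\sigma$;
4. in some model of $T$ and for some values of the $\bar y_i$, the common solutions of the $\varphi_i[z]$ form a finite nonempty set.

The side premises serve only as a trigger. For $n=0$, condition 4 says that the sort of $v$ can be finite.

The last rule applies to sentences such that $T\cup\{\varphi_1,\dots,\varphi_n\}$ is unsatisfiable:

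$$\frac{\varphi_1\quad\cdots\quad\varphi_n}{\bot}\ \text{Close}$$

A prover may approximate the order conditions and ignore the last conditions of Proj and Abs, at the price of additional inferences. It then needs to consult $T$ only for Close. A finite clause set admits finitely many inferences for each $n$, so all inferences can be enumerated fairly.

### 3.2. Rationale for the Inference Rules

Projection exploits the fact that a term has some value, even if no equation says which.

**Example 3.2.** Over real closed fields, consider $\mathsf f\,x\cdot\mathsf f\,x=x$. Projecting $\mathsf f\,x$ and closing yields $\forall x\,\exists z.\ z\cdot z=x$, which is $\bot$.

**Example 3.3.** Over Presburger arithmetic, let

$$M_d:\ \ x+d\le y\to\mathsf f\,x+d\le\mathsf f\,y\qquad\qquad G_d:\ \ x=0\land y=d\to\mathsf f\,y<\mathsf f\,x+d$$

The problem in the introduction is $\{M_1,G_{1024}\}$. Take two copies of $M_d$ and unify $\mathsf f\,y$ in one with $\mathsf f\,x$ in the other. The conclusion of Proj is $M_{2d}$. From $M_d$ and $G_d$, projecting $\mathsf f\,y$ gives
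$$x=0\land x'\le0\to\mathsf f\,x'<\mathsf f\,x$$
Projecting $\mathsf f\,x$ and $\mathsf f\,x'$ together gives $\bot$. Thus $\{M_1,G_{2^k}\}$ has a refutation with $k+2$ inferences.

A refutation that instantiates the variables by integers needs $2^k$ instances of $M_1$. Indeed, suppose the instance $(i,i+1)$ is missing, where $0\le i<2^k$. The function that maps $x$ to $x$ for $x\le i$ and to $x-1$ for $x>i$ satisfies $G_{2^k}$ and all other instances.

**Example 3.4.** Unification and the background solver can cooperate to synthesize a function. Consider $\mathsf{add}\,x\,y=x+y$ and $y'=1\to h\,y'\ne5$, where $h$ is a variable. Proj binds $h$ to $\mathsf{add}\,x$ and derives
$$\forall x\,y\,\exists z.\ z=x+y\land(y=1\to z\ne5)$$
This is false, as $x=4$ shows.

**Example 3.5.** The rule Abs cannot be omitted. Using a KBO with unit weights and $\mathsf c\succ\mathsf d\succ\mathsf{tt}$, consider

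$$\mathsf p\,\mathsf c\approx\mathsf{tt}\qquad\mathsf p\,\mathsf d\not\approx\mathsf{tt}\qquad\mathsf c\le\mathsf d\qquad\mathsf d\le\mathsf c$$

The other rules derive only tautologies. Since the two inequalities can confine $\mathsf c$ to one value, Abs derives $\mathsf p\,y\approx\mathsf{tt}\lor y\ne\mathsf c$. Then Sup and ERes give $\mathsf d\ne\mathsf c$, and two projections give $\bot$.

### 3.3. Soundness

**Theorem 3.6 (Soundness).** *Every model of the premises of an inference is a model of its conclusion.*

*Proof.* The first four rules are sound by instantiation and congruence. For Proj, if a valuation falsifies every $D_i\sigma$, the value of the pivot witnesses the existential quantifier. The conclusion of Abs is equivalent to its last premise. The premises of Close have no model. ∎

### 3.4. The Redundancy Criterion

Following [BBCW21], we base redundancy on a ground first-order logic without argument congruence. A *green interpretation* provides nonempty domains and a model of $T$ on the background domains. It interprets each pair of a symbol and a number of arguments as a separate first-order function. We write $\models_g$ for entailment between ground clauses in green interpretations.

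The *measure* of a ground clause with at least one term is the tuple $(g,m,r,W)$, where

- $g$ is its greatest term;
- $m$ is the number of parameters equal to $g$;
- $r=0$ if the clause is *defining*, and $r=1$ otherwise;
- $W$ is the multiset of the weights of its items.

A clause is defining if it has no literals, $m=1$, and $T$ implies that its formula has at most one solution for the greatest parameter, whatever the values of the others.

We order ground clauses by comparing their measures lexicographically, with sentences below all other clauses. This order, also written $\succ$, is well founded. A decrease in $W$ cannot increase $(g,m)$. Hence:

> **(D)** If $W$ decreases, the clause becomes smaller, unless $(g,m)$ stays the same and $r$ increases.

An *instance* of a clause set $N$ is a pair $(C,\theta)$ of a clause $C\in N$ and a grounding substitution. We also write it as $C\theta$. As in [WTRB20], we fix a well-founded order $\sqsupset$ on clauses to break ties. Let $(C,\theta)>(C',\theta')$ if $C\theta\succ C'\theta'$, or if the measures agree and $C\sqsupset C'$.

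A clause $C$ is *redundant* in $N$ if each $C\theta$ follows under $\models_g$ from the instances of $N$ that are $<(C,\theta)$.

A grounding substitution $\theta$ is *admissible* for an inference if it unifies the terms that $\sigma$ unifies and the order and eligibility conditions hold with $\theta$ in place of $\sigma$. An inference with conclusion $E$ is *redundant* in $N$ under the following conditions.

- **Sup, ERes, EFact, Abs.** Let $C$ be the last, or *main*, premise. For all admissible $\theta$ with $E\theta\prec C\theta$, the instances of $N$ smaller than $C\theta$ entail $E\theta$ under $\models_g$.
- **Proj**, with pivot $u$. For all admissible $\theta$, the instances of $N$ whose terms are all smaller than $u\theta$ entail $E\theta$ under $\models_g$.
- **ArgCong.** The instances of $N$ entail all ground instances of $E$ under $\models_g$.
- **Close.** The set $N$ contains $\bot$.

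In each case, adding the conclusion makes the inference redundant. A set $N$ is *saturated* if all inferences from $N$ are redundant in $N$.

### 3.5. Simplification Rules

The criterion justifies demodulation in green contexts by smaller equations, and the deletion of clauses whose ground instances hold in all green interpretations. It justifies subsumption if $\sqsupset$ is the strict instance order. Duplicate parameters can be merged.

Since formulas are taken up to equivalence in $T$, a prover may simplify them or eliminate their quantifiers at any time.

The component $r$ of the measure supports rewriting with background equations. A ground instance of $\mathsf{len}\,(\mathsf{cons}\,x\,l)=\mathsf{len}\,l+1$ is smaller than every nondefining clause that has its left-hand side as a parameter. It can therefore be used to replace that parameter.

## 4. Refutational Completeness

Fix a saturated set $N$ with $\bot\notin N$. The proof has three steps.

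1. We construct a green interpretation, choosing its rewrite rules and its background structure together.
2. We show that it satisfies all instances of $N$.
3. We equip it with application maps.

Foreground equations are treated as by Bachmair and Ganzinger [BG94a], and the third step follows [BBCW21]. The treatment of background terms is the new part.

### 4.1. The Candidate Model

By recursion along $\succ$, with one stage for each ground term, we construct a ground rewrite system $R$, a set of background terms called *names*, and a set $\Gamma$ of $\Sigma_B$-sentences in which names serve as constants. Rules are applied in green contexts only.

Let $R_t$ and $\Gamma_t$ consist of everything constructed before stage $t$. We maintain three invariants.

- **(I1)** Each rule $l\to l'$ in $R_t$ satisfies $t\succ l\succ l'$, and no other rule reduces $l$.
- **(I2)** The names introduced so far are the $R_t$-irreducible background terms below $t$.
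- **(I3)** $\Gamma_t$ is a maximal satisfiable set of sentences over these names. It contains $T$, and it contains $s\ne s'$ for all distinct names $s,s'$ of the same sort.

Initially there are no rules or names. By compactness and saturation under Close, $T$ and the sentences in $N$ are jointly satisfiable. We start with a maximal satisfiable set containing them. The invariants are preserved at limit stages, again by compactness.

By (I1), $R_t$ is terminating and has no critical pairs, so each term $s$ has a unique normal form $s{\downarrow}$. This lets us evaluate literals and constraints whose terms are below $t$. An equation is true if its sides have the same normal form. A constraint $\varphi(\bar s)$ is true if $\varphi(\bar s{\downarrow})\in\Gamma_t$. Later stages do not change these truth values, because later rules cannot reduce a term below $t$.

If $t$ is reducible by $R_t$, stage $t$ does nothing. Otherwise, there are two possibilities.

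**Foreground stage.** Let $t$ be a foreground term. A *candidate* is an instance $D'\lor t\approx t'$ of a clause in $N$ without selected literals such that

- $t\succ t'$ and $t\approx t'$ is strictly maximal;
- $D'$ is false when evaluated using $R_t\cup\{t\to t'\}$ and $\Gamma_t$.

The parameters of $D'$ are below $t$, since they cannot exceed $t$ and have a different type. So this evaluation is defined. If there are candidates, choose one with the least $t'$. It *produces* the rule $t\to t'$, which we add. Its part $D'$ stays false from then on.

**Background stage.** Let $t$ be a background term. We first collect a set $\Phi_t$ of requirements on its value $z$. If $t=\mathsf w_\psi(\bar s)$, the terms $\bar s$ are names, and the only requirement is
$$(\exists z'.\ \psi(z',\bar s))\to\psi(z,\bar s)$$

Otherwise, say that an instance $D\lor\varphi(t,\dots,t,\bar s)$ of a clause in $N$ *contributes* to $t$ if

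- the clause has no selected literals;
- $t$ occurs at least once as a parameter;
- the terms $\bar s$ and all sides of literals in $D$ are below $t$;
- $D$ is false.

Let $\Phi_t$ consist of the formulas $\varphi(z,\dots,z,\bar s{\downarrow})$ of all contributing instances.

Now regard $t$ as a new constant and apply the first case that fits.

- **(New)** The set $\Gamma_t\cup\Phi_t(t)$, together with $t\ne s$ for all earlier names $s$ of the same sort, is satisfiable. Make $t$ a name and extend this set to a maximal satisfiable one.
- **(Old)** The set $\Gamma_t\cup\Phi_t(t)$ is satisfiable. Since (New) does not apply, a model of it equates $t$ with an earlier name $e$. By maximality, $\Phi_t(e)\subseteq\Gamma_t$. Add the rule $t\to e$.
- **(Stuck)** Otherwise, call $t$ *stuck*, and apply (New) or (Old) with the empty set in place of $\Phi_t$.

Each case preserves the invariants. Witness terms are never stuck. If $t$ is not stuck, its normal form satisfies $\Phi_t$.

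From now on, normal forms refer to the final system $R$.

**Lemma 4.1.** *There is a green interpretation $\mathcal J$ whose elements are the $R$-normal forms, in which each ground term denotes its normal form, and whose truth values are those used in the construction.*

*Proof.* Each symbol acts by forming a term and normalizing it. By (I2), the background elements are the names. It remains to define the $\Sigma_B$-structure on them.

Let $\mathcal M$ be a model of the final set $\Gamma$. Distinct names denote distinct elements of $\mathcal M$. Suppose that $\mathcal M\models\exists z.\ \psi(z,\bar s)$ for names $\bar s$. The term $t=\mathsf w_\psi(\bar s)$ is irreducible by $R_t$, so its stage ensures $\mathcal M\models\psi(t{\downarrow},\bar s)$. By the Tarski–Vaught test, the names form an elementary substructure of $\mathcal M$. This substructure satisfies $\Gamma$, and hence $T$. ∎

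### 4.2. The Ground First-Order Level

Truth now refers to $\mathcal J$. We use two observations repeatedly.

First, if a conclusion is false under $\theta$ before it is closed, it is false afterwards. Closing only removes items.

Second, instances that contribute to the same term $t$ come from clauses that meet. To see this, rename the clauses apart, merge their substitutions into one substitution $\theta$, and let $\bar u_i$ list all parameters of the $i$th clause that $\theta$ maps to $t$. By (S), none of them is a variable, since $t$ is the greatest term of the instance. The remaining conditions of Definition 3.1 hold for $\theta$, and therefore for the mgu.

**Lemma 4.2.** *If $t$ is stuck, then $N$ has a false instance whose terms are all below $t$.*

*Proof.* By compactness, there is a minimal finite subset of $\Phi_t$ that is unsatisfiable together with $\Gamma_t$. It is nonempty. Since $\Gamma_t$ is maximal, these formulas have no common solution in $\mathcal J$, whereas each proper subset has one.

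Choose a contributing instance for each formula. Their clauses are the premises of a Proj inference, and the merged substitution $\theta$ is admissible. All $D_i\theta$ are false, and so is the projected constraint. Hence the conclusion is false under $\theta$. By saturation, it follows from instances whose terms are below $t$. One of them must be false. ∎

**Lemma 4.3.** *All instances of $N$ are true in $\mathcal J$.*

*Proof.* Assume otherwise, and let $C\theta$ be a false instance of least measure. It has terms, because the sentences in $N$ belong to $\Gamma$. By Lemma 4.2, no term up to and including its greatest term is stuck.

*Step 1: Variables.* For each variable $x$ of $C$, all proper green subterms of $x\theta$ are irreducible. Moreover, if $x$ does not occur applied in $C$, then $x\theta$ is irreducible.

Otherwise, let $\theta'$ arise by performing the offending rewrite step in $x\theta$. At every occurrence of $x$, this step takes place in a green context. So $C\theta'$ is false, and its component $W$ is smaller. If $(g,m)$ is unchanged, the parameters equal to $g$ are untouched and $r$ is unchanged too. By (D), $C\theta'\prec C\theta$, a contradiction.

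*Step 2: The chosen item.* Choose a selected literal of $C$ if there is one. Otherwise, choose an item that is maximal in $C\theta$. If the item is a parameter, call it $s$. If it is a literal, call its sides $s$ and $s'$, where $s\theta\succeq s'\theta$. Put $t=s\theta$.

We will find a Sup, ERes, EFact, or Abs inference with main premise $C$, and an admissible extension of $\theta$, with two properties. Its conclusion is false, and it replaces the chosen item by zero or more lighter items.

Such a conclusion is smaller than $C\theta$ by (D). The exception in (D) cannot arise: if $C\theta$ is defining, the chosen item is its only greatest parameter, so $g$ decreases. Saturation then yields a smaller false instance, which is the desired contradiction.

Two cases are immediate.

- The item is $s\not\approx s'$ and $s\theta=s'\theta$. Then ERes applies.
- The item is $s\approx s'$, and $C$ has another literal $q\approx q'$ with $q\theta=t$ and $q'\theta{\downarrow}=s'\theta{\downarrow}$. Then EFact applies. The new disequation is false, and it is lighter because $t\succ s'\theta\succeq q'\theta$.

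We assume from now on that neither case holds.

*Step 3: The term $t$ is reducible.* We distinguish the three kinds of item.

(a) The item is negative. Then $t\succ s'\theta$, and the two terms have the same normal form. So $t$ is reducible.

(b) The item is positive. It is false, so $t\succ s'\theta$. It is strictly maximal because the EFact case was excluded. If $t$ is reducible by $R_t$, we are done.

Otherwise, $C\theta$ is a candidate at stage $t$. Indeed, the only other items that contain $t$ are equations $t\approx q'\theta$, and for these $q'\theta{\downarrow}\ne s'\theta{\downarrow}$. Therefore some rule $t\to t'$ with $t'\preceq s'\theta$ is produced. Since $C\theta$ is false, $t'\prec s'\theta$.

(c) The item is a parameter. Then $t$ is the greatest term of $C\theta$. By (S), $s$ is not a variable, so $t$ is not a witness term. If $t$ were irreducible by $R_t$, the instance $C\theta$ would contribute to $t$. Since $t$ is not stuck, the constraint of $C\theta$ would then be true. Hence a *proper* green subterm of $t$ is reducible.

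*Step 4: The inference.* By Step 3, some rule $l\to l'$ in $R$ applies at a green position of $t$. In case (c), we take a proper subterm. Each green position of $s\theta$ either corresponds to a green position of $s$ or lies properly inside $x\theta$ for some variable $x$. By Step 1, we therefore have $l=u\theta$ for a green subterm $u$ of $s$, and if $u$ is a variable, it also occurs applied in $C$. The position of $u$ is eligible for $\theta$.

Suppose that $l$ is a foreground term. The rule is produced by an instance $D'\lor l\approx l'$ in which $D'$ is false. The corresponding clause superposes into $C$ at $u$, and the conclusion is false.

The literal $l\approx l'$ is lighter than the chosen item. This is clear if $l$ is a proper subterm of $t$ or if the item is negative. In the remaining case, it follows from (b). Hence the items of $D'$, as well as the rewritten item, are lighter than the chosen item.

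Suppose instead that $l$ is a background term. Then $l$ is a proper subterm of $t$, by (c) or because the sides of literals are foreground terms. Background variables are never applied, so $u$ is not a variable and $l$ is not a witness term. Since $l$ is not stuck, the rule was added in case (Old) for the set $\Phi_l$.

Case (New) failed. By compactness, there are finitely many formulas in $\Phi_l$ all of whose common solutions lie among finitely many names. The name $l'$ is one such solution. The clauses behind these formulas therefore serve as side premises of an Abs inference at $u$.

Extend $\theta$ by $y\mapsto l'$. The instance of the conclusion is $C\theta\langle l'\rangle\lor l'\ne l$, which is false. The chosen item has become lighter, and the two new parameters $l'$ and $l$ are below $t$. In both cases we have found the inference announced in Step 2. ∎

### 4.3. The Higher-Order Level

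**Lemma 4.4.** *There is an interpretation $\mathcal I$ that is a model of every clause whose ground instances are true in $\mathcal J$.*

*Proof.* We first show that $s{\downarrow}=s'{\downarrow}$ implies $(s\,v){\downarrow}=(s'\,v){\downarrow}$ for ground terms of suitable types. It suffices to consider one rewrite step $s\to s'$. A step below the root is also a step from $s\,v$ to $s'\,v$.

A step at the root uses a rule produced by an instance $D'\lor s\approx s'$ in which $D'$ is false. ArgCong applies to the corresponding clause. By saturation and Lemma 4.3, $D'\lor s\,v\approx s'\,v$ is true, which proves the claim.

Let $\mathcal I$ have the domains and the background structure of $\mathcal J$. Interpret a symbol $\mathsf f$ as $\mathsf f{\downarrow}$, interpret witness symbols as in $\mathcal J$, and let the application of $a$ to $b$ be $(a\,b){\downarrow}$. By the claim and induction on terms, each ground term denotes its normal form. So $\mathcal I$ and $\mathcal J$ agree on ground clauses. Every valuation in $\mathcal I$ is given by a grounding substitution, and the lemma follows. ∎

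Lemmas 4.3 and 4.4 together give the first form of the main result.

**Theorem 4.5 (Static refutational completeness).** *For every theory $T$, a saturated clause set that does not contain $\bot$ has a model.*

A *derivation* is a sequence $N_0,N_1,\dots$ of clause sets such that $N_i$ entails $N_{i+1}$ and each clause in $N_i\setminus N_{i+1}$ is redundant in $N_{i+1}$. It is *fair* if each inference from $N_\infty=\bigcup_i\bigcap_{j\ge i}N_j$ is redundant in some $N_i$.

**Theorem 4.6 (Dynamic refutational completeness).** *For every theory $T$ and every fair derivation, $N_0$ has no model if and only if some $N_i$ contains $\bot$.*

*Proof.* One direction holds because each set entails the next. For the other, suppose that no $N_i$ contains $\bot$.

Every instance $(C,\theta)$ of $\bigcup_iN_i$ follows under $\models_g$ from instances of $N_\infty$ that are $\le(C,\theta)$. We show this by well-founded induction. It is trivial if $C\in N_\infty$. Otherwise $C$ is deleted at some step, so $C\theta$ follows from smaller instances, to which the induction hypothesis applies.

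Consequently, an inference that is redundant in some $N_i$ is redundant in $N_\infty$. By fairness, $N_\infty$ is saturated. By Lemma 4.3, its green interpretation $\mathcal J$ satisfies the instances of $N_\infty$, and hence those of $N_0$. Lemma 4.4 yields a model of $N_0$. ∎

## 5. Particular Theories

### 5.1. A Finitely Branching Calculus for Real Arithmetic

In general, Proj has an unbounded number of premises. We now remove this source of infinite branching for a class of theories that includes real closed fields, linear real arithmetic, and dense orders.

Assume that there is one background sort, linearly ordered by $<$, and that $T$ is *weakly o-minimal*: in every model, every subset definable with parameters is a finite union of convex sets. By compactness, each formula $\varphi[z]$ has a least bound $k(\varphi)$ on the number of convex components of its solution set, over all models and parameter values. The last component is defined by

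$$\varphi^+[z]\ =\ \varphi[z]\land\forall z'z''.\ (z\le z'\le z''\land\varphi[z'']\to\varphi[z'])$$

Let $\varphi^-=\varphi\land\lnot\varphi^+$. The new rule removes the last component of one constraint if it lies entirely above another constraint:

$$\frac{D_1\lor\varphi_1(\bar u_1,\bar s_1)\qquad D_2\lor\varphi_2(\bar u_2,\bar s_2)}
{\bigl(D_1\lor D_2\lor(\chi\to\varphi_2^-[z])(u,\bar s_1,\bar s_2)\bigr)\sigma}\ \text{Chain}$$

Here the premises meet in $u$ via the mgu $\sigma$ of the terms in $\bar u_1,\bar u_2$, we require $k(\varphi_2)\ge2$, and
$$\chi\ =\ \forall z_1z_2.\ (\varphi_1[z_1]\land\varphi_2^+[z_2]\to z_1<z_2)$$
The rule is sound because, if $\chi$ holds, no solution of $\varphi_1$ satisfies $\varphi_2^+$. Its redundancy is defined as for Sup.

The *refined calculus* contains Chain and makes the following changes.

- No literals are selected.
- Proj and Abs are restricted to $n\le2$, and condition 4 of Abs uses $\varphi_i^+$ in place of $\varphi_i$.
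- The component $r$ of the measure is refined. For a ground clause with $m\ge1$, let $\varphi[z]$ be its formula with the $m$ greatest parameters identified. If $k(\varphi)\ge2$, we set $r=k(\varphi)$.

**Theorem 5.1.** *For weakly o-minimal $T$,  the refined calculus is sound and statically and dynamically refutationally complete. A finite clause set admits only finitely many inferences, up to renaming and repetition of premises in Close.*

*Proof.* Soundness and finiteness are immediate. For completeness, we modify the background stage at a term $t$ that is not a witness term.

Well-order the instances contributing to $t$, compatibly with their measures. Going through them in this order, *accept* an instance if its formula $\varphi^+$ is satisfiable together with $\Gamma_t$ and the formulas accepted before. Let $\Phi_t$ consist of the accepted formulas $\varphi^+$. By compactness, no term is stuck. Lemma 4.1 is unaffected. Three points in the proof of Lemma 4.3 need attention.

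*The measure.* Step 1 is unchanged, and in Step 2 the chosen item is maximal. If it is a parameter, replacing it by lighter items decreases $(g,m)$. If it is a literal, $g$ is a foreground term, and all clauses with greatest term $g$ have $r=1$. So the exception in (D) cannot arise.

*The Abs inference.* A nonempty intersection of finitely many convex sets is the intersection of at most two of them. Hence two side premises suffice.

*Step 3(c).* Suppose that the least false instance $C\theta$ contributes to $t$. It was not accepted, since otherwise it would be true. If its formula has no solution, Proj with $n=1$ yields a false instance below $t$, as in Lemma 4.2.

Otherwise, its last component is nonempty, but it has no point in common with the intersection of finitely many previously accepted ones. Finitely many pairwise intersecting convex sets have a common point. Hence there is a previously accepted instance whose last component is disjoint from that of $C\theta$.

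Of these two instances, let $C_2\theta$ be the one with the higher last component, and let $C_1\theta$ be the other. Then $\chi$ is true. Moreover, $\varphi_2^-$ is false at $t{\downarrow}$. If $C_2\theta$ is $C\theta$, this holds because $C\theta$ is false. If it is the accepted instance, it holds because $t{\downarrow}$ satisfies $\varphi_2^+$.

If $k(\varphi_2)=1$, the two solution sets are nonempty and disjoint. Then Proj with $n=2$ yields a false instance below $t$.

If $k(\varphi_2)\ge2$, then Chain applies, and its conclusion is false under $\theta$. The conclusion retains all terms of its premises, so closing does not alter it. It has exactly one parameter equal to $t$, and its formula has at most $k(\varphi_2)-1$ components. Thus it is smaller than $C_2\theta$, whose measure is at most that of $C\theta$. Saturation yields a smaller false instance, a contradiction.

The proofs of Lemma 4.4 and Theorem 4.6 apply unchanged. ∎

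### 5.2. Standard Models

Validity in the standard model of Presburger arithmetic with one free unary predicate is $\Pi^1_1$-complete [Hal91]. Hence no effective calculus can be complete for intended models in general. Our calculus is complete for them in two important situations. The second covers the hypotheses of hierarchic superposition.

**Corollary 5.2.** *Let $\mathcal B$ be a nonempty class of $\Sigma_B$-structures closed under isomorphism, and let $T$ be its theory. Assume one of the following.*

1. *The signatures are countable, there is one background sort, $\mathcal B$ is the isomorphism class of a structure $B$, and $T$ is categorical in the cardinality of $B$.*
2. *All of the following hold:*
   - *$N$ arises from quantifier-free first-order clauses, and every sort has a ground term over $\Sigma\cup\Sigma_B$;*
   - *the members of $\mathcal B$ are generated by ground $\Sigma_B$-terms;*
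   - *every set of ground $\Sigma_B$-literals that is finitely satisfiable in $\mathcal B$ is satisfiable in $\mathcal B$;*
   - *in every model of $N$, each ground $(\Sigma\cup\Sigma_B)$-term of background sort equals a ground $\Sigma_B$-term.*

*Then a fair derivation from $N$ reaches $\bot$ if and only if $N$ has no model whose background structure belongs to $\mathcal B$.*

*Proof.* By Theorem 4.6, it suffices to turn an arbitrary model of $N$ into one whose background structure belongs to $\mathcal B$. In case 1, use the Löwenheim–Skolem theorems and categoricity.

In case 2, pass to the first-order substructure generated by the ground terms. It satisfies the original clauses, and its background part is generated by ground $\Sigma_B$-terms. Each finite set of ground literals true in that part is consistent with $T$, hence satisfiable in $\mathcal B$. So some member of $\mathcal B$ satisfies all these literals, and it is isomorphic to the background part. Function types can be interpreted by full function spaces. ∎

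Case 1 places no restriction on $N$. It applies to the field of complex numbers, to $(\mathbb Q,<)$, and to bit vectors of a fixed width.

## 6. Discussion and Related Work

The closest earlier work is hierarchic superposition [BGW94], which also treats the theory as a black box. Baumgartner and Waldmann [BW19] restore sufficient completeness for certain fragments by naming ground background terms. Ganzinger, Sofronie-Stokkermans, and Waldmann [GSW06] avoid the condition by allowing free functions to be partial. Bürckert's constrained resolution [Bür94] combines a background theory with free predicates. Theorem 4.6 covers total functions and arbitrary clause sets.

Projection is a form of Stickel's theory resolution [Sti85], with a residue computed by quantifying a maximal term. For linear inequalities, it is Fourier–Motzkin elimination. Projection and closing thus correspond to the chaining and variable elimination rules that Bachmair and Ganzinger [BG94b], Waldmann [Wal01], and Korovin et al. [KKR+23] developed for orders and linear arithmetic. Jovanović and de Moura [JM12] explain conflicts by projection when solving ground nonlinear problems. We know of no earlier complete superposition calculus with free functions and built-in Presburger arithmetic or real closed fields.

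Abstraction plays the role of equality propagation in the Nelson–Oppen method [NO79]. It is related to the practice of delaying unification by means of disequations [BSR23]. The witness symbols are Henkin's device, placed within the term order. Outside superposition, quantifiers and theories have been combined through instantiation [GK06, GM09] and through constraint sequent calculi [Rüm08].

Our results have limits. The logic is monomorphic, and λ-abstractions must be expressed by combinators, as in [BBCW21]. For Presburger arithmetic, we have no bound on the number of premises of Proj. We have not implemented the calculus, and its performance will depend on how well the background solver simplifies projected formulas.

## 7. Conclusion

We showed that superposition can be combined with any first-order theory, in first-order and λ-free higher-order logic, without restricting the input and without losing refutational completeness. Sufficient completeness becomes unnecessary once the background model is built along with the rewrite system. For real arithmetic, including the nonlinear case, the resulting calculus can be made finitely branching.
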